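\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\id}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cH}{{\mathcal H}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\begin{document}
\begin{frontmatter}
\title{Small Incremental Mixing for Arbitrary Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine, up to universal constants, how much entropy an ensemble of quantum states can gain in a given time when its probabilities and bounds on the distances between its Hamiltonians are prescribed. The answer is a majorizing measure integral. It holds for any number of states and can be smaller than the Shannon entropy bound by an arbitrarily large factor. We also extend Bravyi's Small Incremental Mixing inequality, with the optimal constant 1, to all ensembles whose probabilities are at most $1/4$. For $n$ equiprobable states with Hamiltonians at mutual distance at most 1, we show that the largest mixing rate is $\log n-2\log\log n+O(1)$.
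\end{abstract}
\end{frontmatter}

\section{Introduction\label{sec:intro}}
The mixing rate $\Lambda$ of an ensemble $\{(p_x,\rho_x)\}$, in which $\rho_x$ evolves under a Hamiltonian $H_x$, is the time derivative of the entropy of the average state. It was introduced in 2007 by Bravyi \cite{bravyi}, who conjectured that for two states
\begin{equation}\label{eq:sim}
|\Lambda|\le c\,h(p_1,p_2)\,\|H_1-H_2\|,
\end{equation}
with $h$ the binary entropy. Van Acoleyen, Mari\"en and Verstraete \cite{karel} proved this Small Incremental Mixing inequality with $c=9$. Audenaert \cite{aud} obtained $c=2$ from the quantum skew divergence, and Stottmeister \cite{stott} recently reached the optimal value $c=1$.

Lieb and Vershynina \cite{lv} raised the problem for more than two states, with the Shannon entropy $H(\bp)$ in place of $h$. After a first solution in \cite{marien}, the strongest bound we know of is that of \cite{stott}:
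\begin{equation}\label{eq:stott}
|\Lambda|\le\min\{H(\bp)+1,\;2H(\bp)\}\,\max_x\|H_x\|.
\end{equation}
This bound has two shortcomings. It does not have the form (\ref{eq:sim}) with $c=1$. More seriously, it takes no account of Hamiltonians being close to one another, so it diverges when a continuous family is approximated by finite ones.

In this paper we prescribe a metric $d$ with $\|H_x-H_y\|\le d(x,y)$, and show that the largest mixing rate is, within universal constant factors,
$$
\gamma(\bp,d):=\sum_x p_x\int_0^\infty\log\frac{1}{p(B(x,r))}\,dr .
$$
Here $p(B(x,r))$ is the probability of the closed ball of radius $r$ about $x$. Integrals of this type were introduced by Fernique \cite{fernique} and Talagrand \cite{talagrand} for Gaussian processes.

The paper has two parts, which follow the preliminaries of Section \ref{sec:prelim}. The first part treats arbitrary metrics. Section \ref{sec:upper} states the main theorem, for all times as well as for the rate, and proves its upper bound. Section \ref{sec:lower} constructs ensembles that match it.

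The second part concerns sharp constants. In Section \ref{sec:one} we prove
$$
|\Lambda|\le H(\bp)\,\max_{x,y}\|H_x-H_y\|
$$
when all $p_x\le1/4$, and show that the constant 1 is optimal. Section \ref{sec:uniform} covers all equiprobable ensembles and finds the second term of their maximal rate. We have not proved the last inequality for every $\bp$.

\section{Preliminaries\label{sec:prelim}}
Hilbert spaces are finite dimensional and logarithms are natural. The operator norm is $\|\cdot\|$, and the Hilbert--Schmidt inner product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$. The states are labelled by a set $\cX$ of $n$ elements, and all $p_x>0$. We write
$$
\rho_0(t)=\sum_xp_x\,e^{itH_x}\rho_xe^{-itH_x},\qquad Y=\rho_0(0).
$$
The eigenvalues of $\rho_0(t)$ can be chosen analytic in $t$, and their zeros are at least double. Hence $S(\rho_0(t))$ is continuously differentiable, and its derivative at $0$ is
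\begin{equation}\label{eq:rate}
\Lambda=-i\sum_xp_x\trace H_x[\rho_x,\log Y],
\end{equation}
with the logarithm taken on the support. The same holds for analytic paths of unitaries $U_x(t)$, with generators $-i\dot U_xU_x^*$. When estimating (\ref{eq:rate}) we may compress the Hamiltonians to the support of $Y$, and so assume $Y>0$. Adding one operator to all the $H_x$ does not change (\ref{eq:rate}).

\begin{definition}
Let $d$ be a metric on $\cX$. Then $\Delta_t(\bp,d)$ and $\Lambda^*(\bp,d)$ are the suprema of $S(\rho_0(t))-S(\rho_0(0))$ and of $\Lambda$, respectively, over all dimensions, all states $\rho_x$, and all Hamiltonians with $\|H_x-H_y\|\le d(x,y)$. When all distances equal 1 we write $\Lambda^*(\bp)$.
\end{definition}
By time reversal, these quantities also bound the decrease of entropy.

Let $\{A>B\}$ denote the projector on the strictly positive eigenspaces of $A-B$. The operator layer cake theorem of Cheng and Liu \cite[Theorem B.1]{cl} states that, for $A\ge0$ and $Y>0$,
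\begin{equation}\label{eq:cake}
\frac{d}{dt}\Big|_{t=0}\log(Y+tA)=\int_0^\infty P_u\,du,\qquad P_u=\{A>uY\}.
\end{equation}
Differentiating $[\log(Y+tA),Y+tA]=0$ and using $[P_u,A]=u[P_u,Y]$, we obtain
\begin{equation}\label{eq:comm}
[A,\log Y]=\int_0^\infty[P_u,Y]\,du=\int_0^\infty[P_u,A]\,\frac{du}{u}.
\end{equation}
The use of such a representation for mixing rates is due to Stottmeister \cite{stott}. The next lemma is his argument, with the operator norm replaced by $\|G\|_{(y)}:=(\trace\rho_yG^2)^{1/2}$.
\begin{lemma}\label{lem:binary}
For Hermitian $G$ and $0<s<1$,
$$
p_x\big|\trace G[\rho_x,\log Y]\big|\le p_x\|G\|_{(x)}\log\frac1s+\sum_{y\ne x}p_y\|G\|_{(y)}\log\frac1{1-s}.
$$
\end{lemma}
\textit{Proof.}
Take $A=p_x\rho_x$, so that $P_u=0$ for $u\ge1$. By Cauchy--Schwarz,
$$
|\trace G[P_u,\rho_y]|=|\trace\rho_y[G,P_u-\id/2]|\le\|G\|_{(y)}.
$$
In (\ref{eq:comm}) use $[P_u,Y]=[P_u,A]/u$ for $u>s$, and $[P_u,Y]=[P_u,Y-A]/(1-u)$ for $u<s$.
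\qed

\section{The Maximal Entropy Increase\label{sec:upper}}
Our main result is the following.
\begin{theorem}\label{th:main}
There is a universal constant $c_0>0$ such that, for all $n$, $\bp$, $d$ and $t>0$,
\begin{equation}\label{eq:main}
c_0\,\gamma_t\le\Delta_t(\bp,d)\le32\,\gamma_t,\qquad
\gamma_t:=t\sum_xp_x\int_0^{\pi/t}\log\frac1{p(B(x,r))}\,dr.
\end{equation}
Moreover,
\begin{equation}\label{eq:mainrate}
c_0\,\gamma(\bp,d)\le\Lambda^*(\bp,d)\le32\,\gamma(\bp,d).
\end{equation}
\end{theorem}
For small $t$ we have $\gamma_t=t\gamma(\bp,d)$. Thus (\ref{eq:mainrate}) follows from (\ref{eq:main}): the upper bound by letting $t\to0$, and the lower bound by the mean value theorem.

In this section and the next we work with the metric $\delta=\min\{td,\pi\}$, and all balls refer to $\delta$. Then $\gamma_t=\gamma(\bp,\delta)=\int_0^\infty\eta(r)\,dr$, where
$$
\ell_x(r)=\log\frac1{p(B(x,r))},\qquad\eta(r)=\sum_xp_x\ell_x(r).
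$$
The upper bound is a chaining argument, for which we need nets of small entropy.
\begin{lemma}\label{lem:net}
For every $r>0$ there is a map $z:\cX\to\cX$ with $\delta(x,z(x))\le2r$, such that the distribution of $z(x)$ under $\bp$ has entropy at most $\eta(r)$.
\end{lemma}
\textit{Proof.}
Go through the points in decreasing order of $m(x)=p(B(x,r))$. If $B(x,r)$ meets the ball of an earlier centre, let $z(x)$ be such a centre. Otherwise declare $x$ a centre and put $z(x)=x$. The balls of the centres are disjoint, so their masses sum to at most 1. By Gibbs' inequality the entropy is at most $-\sum_xp_x\log m(z(x))$. This is at most $\eta(r)$ because $m(z(x))\ge m(x)$.
\qed

\textit{Proof of the upper bound in Theorem \ref{th:main}.}
Put $U_x=e^{itH_x}$. Any $U_x$ and $U_y$ are joined by an analytic path on $[0,1]$ whose generator has norm at most $\delta(x,y)$. If $td(x,y)\le\pi$, take $s\mapsto e^{istH_y}e^{i(1-s)tH_x}$. Otherwise write $U_yU_x^*=e^{iK}$ with $\|K\|\le\pi$ and take $s\mapsto e^{isK}U_x$.

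Let $r_0$ be the diameter of $\delta$, let $r_k=3^{-k}r_0$, and let $z_k$ be the map of Lemma \ref{lem:net} for $r_k$. Then $z_0$ is constant, $\eta(r_0)=0$, and $z_k(x)=x$ for large $k$. First apply the common unitary $U_{z_0}$ to all states, which does not change the entropy. At step $k\ge1$, move the unitary acting on $\rho_x$ from $U_{z_{k-1}(x)}$ to $U_{z_k(x)}$ along the path above.

The generators in this step have norm at most $2(r_{k-1}+r_k)=8r_k$. States with the same pair $(z_{k-1}(x),z_k(x))$ share a generator and can be merged. The merged ensemble has Shannon entropy at most $\eta(r_{k-1})+\eta(r_k)$. By (\ref{eq:stott}), the total change of entropy is at most
$$
\sum_{k\ge1}16\,r_k\big(\eta(r_{k-1})+\eta(r_k)\big)=\frac{64}3\sum_{k\ge1}r_k\eta(r_k).
$$
Since $\eta$ is non-increasing, $\gamma_t\ge\frac23\sum_{k\ge1}r_k\eta(r_k)$, and the bound follows.
\qed

\textbf{Remarks.}
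\begin{enumerate}
\item For two states, $\gamma_t=h(p_1,p_2)\min\{td(1,2),\pi\}$. Here we recover the theorem of \cite{aud}, with a larger constant. For any $n$ and large $t$ we have $\gamma_t=\pi H(\bp)$, which is the order of the total mixing bound in \cite{lv}.
\item One always has $\gamma(\bp,d)\le H(\bp)\max d$, and the ratio can be arbitrarily small. For $p_x=1/n$ and $d(x,y)=|x-y|/n$ we have $\gamma\le\int_0^1\log(1/r)\,dr=1$, whereas $H(\bp)=\log n$.
\end{enumerate}

\section{Ensembles with Nearly Maximal Entropy Increase\label{sec:lower}}
After rescaling the Hamiltonians, it suffices to treat time 1 and the metric $\delta\le\pi$. For a probability vector $\nu$ on $\cX$, put $\Delta(\nu)=\Delta_1(\nu,\delta)$. Zero entries are now allowed, but the Hamiltonians must be defined, and satisfy $\|H_x-H_y\|\le\delta(x,y)$, on all of $\cX$. Extend $\Delta$ homogeneously to non-negative vectors. Taking direct sums of the Hamiltonians and of the weighted states $\nu(x)\rho_x$ shows that
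\begin{equation}\label{eq:super}
\Delta(\mu+\mu')\ge\Delta(\mu)+\Delta(\mu').
\end{equation}
We will bound $\Delta$ on ultrametric subsets, and then decompose $\bp$ into measures carried by such subsets. The building block is elementary.
\begin{lemma}\label{lem:block}
For every probability vector $\mathbf q$ and $0<a\le\pi$, there is an ensemble of pure states with probabilities $\mathbf q$ and Hamiltonians of norm at most $a$, whose entropy increases by at least $aH(\mathbf q)/\pi$ in unit time.
\end{lemma}
\textit{Proof.}
Let $e_0,e_1,\ldots$ be orthonormal. The vectors $\cos\theta\,e_0+\sin\theta\,e_j$ evolve in $\theta$ under Hamiltonians of norm 1. As $\theta$ runs from $0$ to $\pi/2$, the entropy of their mixture goes from $0$ to $H(\mathbf q)$. Split this range into $\lceil\pi/(2a)\rceil\le\pi/a$ equal intervals, each of length at most $a$. Take the interval with the largest increase and rescale it to unit time.
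\qed

Let $h(\alpha,\beta)=\alpha\log(1+\beta/\alpha)+\beta\log(1+\alpha/\beta)$ be the homogeneous binary entropy, and let $1_x$ be the unit mass at $x$. Then
\begin{equation}\label{eq:pair}
\Delta(\alpha1_x+\beta1_y)\ge\frac{\delta(x,y)}{2\pi}\,h(\alpha,\beta).
\end{equation}
Indeed, for $x\neq y$ let $K_1,K_2$ be the Hamiltonians of Lemma \ref{lem:block} with $a=\delta(x,y)/2$. Put $H_z=\phi(z)K_1+(1-\phi(z))K_2$, where $\phi(z)=\min\{1,\delta(z,y)/\delta(x,y)\}$.

\begin{proposition}\label{prop:ultra}
Suppose that the support $\cZ$ of a probability vector $\nu$ carries an ultrametric $\upsilon$ with $\delta\le\upsilon\le\kappa\delta$. Then $\Delta(\nu)\ge\gamma(\nu,\delta)/(140\pi\kappa)$.
\end{proposition}
\textit{Proof.}
Let $s_k=5^{-k}\pi$, and let $\cP_k$ be the partition of $\cZ$ into closed $\upsilon$-balls of radius $\kappa s_k$. These partitions are nested, $\cP_0=\{\cZ\}$, and $\cP_N$ consists of singletons for some $N$. Cells of $\cP_k$ have $\delta$-diameter at most $\kappa s_k$ and are more than $s_k$ apart. We regard cells of different levels as distinct.

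For $1\le k\le N$ and $G\in\cP_{k-1}$, apply Lemma \ref{lem:block} with $a_k=s_k/28$ to the probabilities $\nu(C)/\nu(G)$ of the cells $C\in\cP_k$ inside $G$. This gives a space $\cH_G$, pure states $\sigma_C$ with average $\bar\sigma_G$, and Hamiltonians $K_C$. We work on $\bigotimes_G\cH_G$.

\textit{The Hamiltonians.} For $C\in\cP_k$ and $x\in\cX$ let
$$
\phi_C(x)=\min\{1,(2-4\delta(x,C)/s_k)_+\}.
$$
On each level these functions have disjoint supports. Put $H_x=\sum_{k=1}^N\sum_{C\in\cP_k}\phi_C(x)K_C$.

Fix $x,y$ and write $r=\delta(x,y)$. The levels with $s_k\le8r$ contribute at most $\sum2a_k\le20r/28$ to $\|H_x-H_y\|$. Now let $s_k>8r$. If $\delta(x,\cZ)\le s_k/8$, then one $\phi_C$ equals 1 at both points. If $\delta(x,\cZ)\ge5s_k/8$, then every $\phi_C$ vanishes at both. In either case level $k$ contributes nothing. At most one level remains. On it at most two of the $\phi_C$ differ at $x$ and $y$, each by at most $4r/s_k$, which contributes at most $8r/28$. Hence $\|H_x-H_y\|\le\delta(x,y)$.

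\textit{The states.} For $x\in\cZ$ let $\rho_x$ be the product state whose factor on $\cH_G$ is $\sigma_C$ if $x$ lies in the child $C$ of $G$, and $\bar\sigma_G$ if $x\notin G$. Let $\omega_G(t)$ be the $\nu$-average of the evolved states $\rho_x(t)$ over $x\in G$. The Holevo information of the ensemble telescopes:
$$
S(\rho_0(t))-\sum_x\nu(x)S(\rho_x)=\sum_G\nu(G)\Big(S(\omega_G(t))-\sum_{C\text{ child of }G}\frac{\nu(C)}{\nu(G)}S(\omega_C(t))\Big).
$$
Each bracket is itself a Holevo information, so it does not increase when we restrict to $\cH_G$. There the states are the pure states $e^{itK_C}\sigma_Ce^{-itK_C}$. The bracket is therefore at least the entropy of their mixture.

At $t=0$ equality holds. To see this, average from the finest level upwards. One finds that $\omega_C(0)$ is a product state carrying $\bar\sigma_{G'}$ on every factor $\cH_{G'}$ for which $G'$ is not a strict ancestor of $C$. Thus $\omega_C(0)$ is the product of $\sigma_C$ with a state that depends only on $G$.

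Let $I_k$ be the entropy of $\cP_k$ under $\nu$, so that $I_0=0$ and $I_k=I_N$ for $k\ge N$. By Lemma \ref{lem:block} and the chain rule,
$$
\Delta(\nu)\ge\frac1\pi\sum_{k\ge1}a_k(I_k-I_{k-1})=\frac1{35\pi}\sum_{k\ge1}s_kI_k.
$$
The cell of $\cP_k$ containing $x$ lies in $B(x,\kappa s_k)$. Splitting the integral that defines $\gamma(\nu,\delta)$ at the radii $\kappa s_k$ therefore gives $\gamma(\nu,\delta)\le4\kappa\sum_{k\geq 1}s_kI_k$.
\qed

For general metrics we use the ultrametric skeleton theorem of Mendel and Naor \cite[Theorem 1.1, with $\varepsilon=1/2$]{mn}, which they applied to reprove Talagrand's majorizing measure theorem. It provides a universal constant $\kappa$ with the following property. For every probability measure $\mu$ on a finite metric space with metric $\delta$, there is a probability measure $\nu$ whose support carries an ultrametric between $\delta$ and $\kappa\delta$, and such that
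\begin{equation}\label{eq:mn}
\nu(B(x,r))\le\mu(B(x,\kappa r))^{1/2}\qquad\text{for all }x\text{ and }r.
\end{equation}

\textit{Proof of the lower bound in Theorem \ref{th:main}.}
Start with $\mu=\bp$. Given $\mu$ of total mass $m>0$, apply (\ref{eq:mn}) to $\mu/m$ on its support, obtaining $\nu$. Let $\tau$ be the largest number with $\tau\nu\le\mu$. Put $\nu_u=\nu$ for $m-\tau<u\le m$, and replace $\mu$ by $\mu-\tau\nu$. The support shrinks each time, so the process ends. It yields a step function $u\mapsto\nu_u$ with
$$
\bp=\int_0^1\nu_u\,du,\qquad\nu_u(B(x,r))\le\big(p(B(x,\kappa r))/u\big)^{1/2}\quad\text{whenever }\nu_u(x)>0.
$$
Consequently
$$
\gamma(\nu_u,\delta)\ge\frac1{2\kappa}\sum_x\nu_u(x)\int_0^\infty\big(\ell_x(r)-\log(1/u)\big)_+dr.
$$
Integrating over $u$, and using Proposition \ref{prop:ultra} and (\ref{eq:super}), we find
\begin{equation}\label{eq:R}
\gamma(\bp,\delta)\le280\pi\kappa^2\Delta(\bp)+R,
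\end{equation}
where
$$
R=\int_0^1du\sum_x\nu_u(x)\int_0^\infty\min\{\ell_x(r),\log(1/u)\}\,dr.
$$

It remains to estimate $R$. Let $\bar\delta(x)=\sum_yp_y\delta(x,y)=\int_0^\infty(1-p(B(x,r)))\,dr$. For $r\ge2\bar\delta(x)$, Markov's inequality gives $p(B(x,r))\ge1/2$, and hence $\ell_x(r)\le2(1-p(B(x,r)))$. Therefore
$$
R\le2J,\qquad J=\int_0^1\big(1+\log(1/u)\big)\sum_x\nu_u(x)\bar\delta(x)\,du.
$$
Now decompose $\bp$ a second time, as
$$
\bp=\int_0^1\sum_{x,y}\nu_u(x)\,p_y\Big(\frac12\,1_x+\frac1{4\sqrt u}\,1_y\Big)du.
$$
Apply (\ref{eq:super}) and (\ref{eq:pair}) to this decomposition. Finite sums suffice, since $h$ is concave and homogeneous and we can first integrate over each step of $\nu_u$. Because
$$
h\Big(\frac12,\frac1{4\sqrt u}\Big)\ge\frac12\log\Big(1+\frac1{2\sqrt u}\Big)\ge\frac18\big(1+\log(1/u)\big),
$$
we get $\Delta(\bp)\ge J/(16\pi)$. With (\ref{eq:R}), this proves the theorem for $c_0=1/(280\pi\kappa^2+32\pi)$.
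\qed

\section{The Shannon Entropy Bound with Constant One\label{sec:one}}
Suppose that $\|H_x-H_y\|\le1$ for all $x,y$. Subtracting $H_1$ from every Hamiltonian, one obtains $\Lambda^*(\bp)\le H(\bp)+1$ from (\ref{eq:stott}). The next theorem removes the additive term. It also replaces the operator norms by mean square distances in the states of the ensemble.
\begin{theorem}\label{th:one}
If all $p_x\le1/4$, then
$$
|\Lambda|\le\sum_xp_x\log(1/p_x)\,D_x,\qquad
D_x^2=\sum_{y\ne x}\frac{p_y}{1-p_x}\trace\rho_x(H_x-H_y)^2.
$$
In particular, $|\Lambda|\le H(\bp)\max_{x,y}\|H_x-H_y\|$.
\end{theorem}
The proof uses a scalar inequality.
\begin{lemma}\label{lem:scalar}
Let $c=6/5$, $0<p\le1/4$, $\lambda=\log(1/p)$ and $L(p)=-\log(1-e^{-cp})$. Then
$$
\frac{1-p}{1+p}\,L(p)^2+c^2(1-p)^2\le\lambda^2.
$$
\end{lemma}
\textit{Proof.}
From $1-e^{-z}\ge ze^{-z/2}$ we get $L(p)\le\lambda-\beta$, with $\beta=\log c-cp/2>0$. It is therefore enough to show that $f+g\ge c^2=1.44$, where
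$$
f(p)=\frac{2p\lambda^2}{1-p}+c^2p^2,\qquad g(p)=\beta(2\lambda-\beta).
$$
The function $g$ is decreasing, because $\beta$ and $\lambda$ decrease and $\beta<\lambda$. The function $f$ is increasing. Indeed, $f'=2z(z-2)+2.88p$ with $z=\lambda/(1-p)$. For $p\le0.2$ we have $z>2$. For $0.2\le p\le0.25$ we have $z>1.848$, so that $f'>-0.57+0.576$. The following values are rounded down:
$$
\begin{array}{c|ccccccc}
p&0&0.01&0.03&0.07&0.14&0.21&0.25\\\hline
f&0&0.428&0.761&1.071&1.286&1.358&\\
g&&1.592&1.125&0.726&0.376&0.172&0.088
\end{array}
$$
On each of the six intervals, $f$ at the left end plus $g$ at the right end exceeds $1.44$.
\qed

\textit{Proof of Theorem \ref{th:one}.}
In (\ref{eq:rate}) replace $H_x$ by $G_x=H_x-\sum_yp_yH_y$. Apply Lemma \ref{lem:binary} to the $x$-th term, with $1-s=e^{-cp_x}$. Collecting the terms that involve each state gives
\begin{equation}\label{eq:collect}
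|\Lambda|\le\sum_xp_x\Big(L(p_x)\|G_x\|_{(x)}+c\sum_{y\ne x}p_y\|G_y\|_{(x)}\Big).
\end{equation}
Since $\sum_yp_yG_y=0$, we have $\sum_yp_y(H_x-H_y)^2=G_x^2+\sum_yp_yG_y^2$. Hence
$$
(1-p_x)D_x^2=(1+p_x)\|G_x\|_{(x)}^2+\sum_{y\ne x}p_y\|G_y\|_{(x)}^2.
$$
By Cauchy--Schwarz, the bracket in (\ref{eq:collect}) is at most
$$
D_x\sqrt{1-p_x}\,\Big(\frac{L(p_x)^2}{1+p_x}+c^2(1-p_x)\Big)^{1/2}.
$$
By Lemma \ref{lem:scalar} this is at most $D_x\log(1/p_x)$.
\qed

The constant 1 is approached by every distribution of large entropy.
\begin{theorem}\label{th:lowerone}
If $H(\bp)\ge1$, then $\Lambda^*(\bp)\ge H(\bp)-2\log H(\bp)-3$.
\end{theorem}
The examples use equi-isoclinic subspaces \cite{ls}. Building these from anticommuting unitaries is a known device (see \cite{fickus}). We need the following version.
\begin{lemma}\label{lem:iso}
For all $m$ and $n$ there are $r$ and isometries $V_1,\ldots,V_n:\mathbb C^r\to\mathbb C^m\otimes\mathbb C^r$ with $\|V_x^*V_y\|=m^{-1/2}$ for $x\ne y$.
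\end{lemma}
\textit{Proof.}
Choose Hermitian unitaries $R_{x,a}$, for $x\le n$ and $a\le m$, such that $R_{x,a}$ and $R_{y,b}$ anticommute if $(x-y)(a-b)>0$ and commute otherwise. To do so, assign a qubit to each anticommuting pair, and let its two members act there by two different Pauli matrices. For $x\ne y$, the $m$ products $R_{x,a}R_{y,a}$ are pairwise anticommuting Hermitian unitaries. With $V_x=m^{-1/2}\sum_ae_a\otimes R_{x,a}$, the operator $V_x^*V_y=m^{-1}\sum_aR_{x,a}R_{y,a}$ is Hermitian and has square $\id/m$.
\qed

\textit{Proof of Theorem \ref{th:lowerone}.}
Take the $V_x$ of Lemma \ref{lem:iso}. In a larger space, choose isometries $W_x$ on $\mathbb C^r$ whose ranges are orthogonal to each other and to $\mathbb C^m\otimes\mathbb C^r$. The operators $K_x=i(V_xW_x^*-W_xV_x^*)$ satisfy
$$
\|K_x-K_y\|^2=\|V_xV_x^*+V_yV_y^*\|=1+m^{-1/2}\qquad(x\neq y).
$$
They generate the states $\Psi_x\Psi_x^*/r$, where $\Psi_x=e^{i\theta K_x}V_x=\cos\theta\,V_x+\sin\theta\,W_x$.

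The average state has the same non-zero spectrum as the Gram matrix $(1-s)\omega_0+s\omega_1$, with $s=\sin^2\theta$. Here $\omega_0$ is a state of rank at most $mr$, and $\omega_1=\mathrm{diag}(\bp)\otimes\id/r$. The entropy $f(s)$ of this matrix is concave, and $f(1/2)\le(f(0)+f(1))/2+\log2$. Hence
$$
f'(1/2)\ge2\big(f(1)-f(1/2)\big)\ge f(1)-f(0)-\log4\ge H(\bp)-\log(4m).
$$
At $\theta=\pi/4$ we have $ds/d\theta=1$. Normalising the Hamiltonians, we conclude that
$$
\Lambda^*(\bp)\ge\big(H(\bp)-\log(4m)\big)_+\,(1+m^{-1/2})^{-1/2}.
$$
The choice $m=\lceil H(\bp)^2\rceil$ gives $\Lambda^*(\bp)\ge H(\bp)-\log(8H(\bp)^2)-1/2$.
\qed

\section{Equiprobable Ensembles\label{sec:uniform}}
Write $\Lambda_n^*$ for $\Lambda^*(\bp)$ with $\bp$ uniform. In this case the construction just given is optimal up to an additive constant.
\begin{theorem}\label{th:uniform}
For all $n\ge2$ we have $\Lambda_n^*\le\log n$. As $n\to\infty$,
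$$
\Lambda_n^*=\log n-2\log\log n+O(1).
$$
\end{theorem}
Throughout this section $\E$ includes an average over a uniform label $x$, and $G_x=H_x-\E H_x$. Thus $\|G_x\|\le1$ and $\E G_x=0$.

\textit{Proof of the first assertion.}
For $n\ge4$ this follows from Theorem \ref{th:one}. For $n=2,3$ we use an estimate similar to the square-root bound of \cite{lv}. Write $\rho_x/n=Y^{1/2}T_xY^{1/2}$, so that $0\le T_x\le\id$. In an eigenbasis of $Y$, the inequality $\sqrt{ab}\,|\log(a/b)|\le\frac23(a+b)$ and Cauchy--Schwarz give
$$
\frac1n\big|\trace G_x[\rho_x,\log Y]\big|\le\frac43\,(\trace YG_x^2)^{1/2}\big(\trace Y(T_x-\id/n)^2\big)^{1/2}.
$$
The last trace is at most $(n-1)/n^2$, and $\E G_x^2=\frac12\E(H_x-H_y)^2\le(n-1)/(2n)$. Therefore $|\Lambda|\le\frac43(n-1)/\sqrt{2n}$. This is less than $\log n$ for $n=2,3$.
\qed

For the asymptotic formula, only the upper bound remains to be proved. Let $\lambda=\log n$, with $n$ so large that $\lambda\geq 2$ and $\lambda^2\le n^{1/8}$. The symbol $\lesssim$ denotes inequality up to an absolute constant. For $0<\tau\le n$ put
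$$
P_{x,\tau}=\{\rho_x>\tau Y\},\qquad T_{x,\tau}=-iP_{x,\tau}\rho_x^{1/2},\qquad V_{x,\tau}=(\id-P_{x,\tau})\rho_x^{1/2}.
$$
From (\ref{eq:rate}) and (\ref{eq:comm}),
\begin{equation}\label{eq:F}
\Lambda=\int_0^nF(\tau)\frac{d\tau}\tau,\qquad F(\tau)=\E f_x(\tau),\qquad f_x(\tau)=2\re\langle T_{x,\tau},G_xV_{x,\tau}\rangle.
\end{equation}
Let $\mu(\tau)=\E\|V_{x,\tau}\|_2^2$. The definition of $P_{x,\tau}$ gives $\mu(\tau)\le\tau$, and Cauchy--Schwarz gives $F(\tau)\le\min\{1,2\sqrt{\mu(\tau)}\}$. Averaging (\ref{eq:cake}) over $A=\rho_x$ yields
\begin{equation}\label{eq:povm}
\E\int_0^nP_{x,\tau}\,d\tau=\id.
\end{equation}
We measure the shortfall of $F$ on the upper layers by
$$
\Gamma=\int_{n^{1/8}}^n(1-F(\tau))\frac{d\tau}\tau\ge0,\qquad\varepsilon=\frac{1+\Gamma}\lambda.
$$
The key lemma says that a small shortfall forces the lower layers to contribute little.
\begin{lemma}\label{lem:key}
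For $1\le m\le\lambda^2$ we have $\mu(m)^2\lesssim\varepsilon\sqrt m$.
\end{lemma}
\textit{Proof.}
The quadratic form
$$
Q_x(T,V)=\|T\|_2^2+\|V\|_2^2-2\re\langle T,G_xV\rangle
$$
is non-negative, and it dominates both $\|G_xT-V\|_2^2$ and $\|G_xV-T\|_2^2$. Its value at $(T_{x,\tau},V_{x,\tau})$ is $1-f_x(\tau)$. Since $\rho_x^{1/2}=V_{x,\tau}+iT_{x,\tau}$, it follows that $G_x\rho_x^{1/2}$ is within $2\sqrt{1-f_x(\tau)}$ of $T_{x,\tau}+iV_{x,\tau}=i(2V_{x,\tau}-\rho_x^{1/2})$. Comparing two layers, we get
\begin{equation}\label{eq:close}
\|V_{x,\sigma}-V_{x,\tau}\|_2\le\sqrt{1-f_x(\sigma)}+\sqrt{1-f_x(\tau)}.
\end{equation}

\textit{Step 1: two well separated layers.}
Averaging with respect to $d\sigma/\sigma$ and using (\ref{eq:povm}), we find $\sigma\in[n^{1/8},n^{1/4}]$ with
$$
1-F(\sigma)+\sigma\,\E\trace YP_{x,\sigma}\le8\varepsilon.
$$
With $P^\perp=\id-P_{x,\sigma}$ we have $P^\perp\rho_xP^\perp\le\sigma P^\perp YP^\perp$. Hence $V_{x,\sigma}=\sqrt\sigma P^\perp Y^{1/2}N_x$ for some contraction $N_x$. Put $\tilde V_x=\sqrt\sigma\,Y^{1/2}N_x$. Then
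$$
\|\tilde V_x-V_{x,\sigma}\|_2^2\le\sigma\trace YP_{x,\sigma}\le1,
$$
and in particular $\|\tilde V_x\|_2\le2$.

Let $j=(x,\tau)$ be random, with $\tau\in[\sqrt n,n]$ independent of $x$ and of density $2/(\lambda\tau)$. Write $P_j=P_{x,\tau}$, $T_j=T_{x,\tau}$ and $V_j=\tilde V_x$. Other objects labelled by $x$ will also be labelled by $j$. By (\ref{eq:close}), the triangle inequality for $Q_x^{1/2}$, and (\ref{eq:povm}),
\begin{equation}\label{eq:step1}
\E\|V_j-V_{x,\tau}\|_2^2\lesssim\varepsilon,\qquad\E\,Q_j(T_j,V_j)\lesssim\varepsilon,\qquad\E P_j\le n^{-1/2}\id.
\end{equation}

\textit{Step 2: the part of $\rho_x$ below $mY$.}
We use the smoothing operator of Datta and Renner \cite{dr}. Let $A=(\rho_x-mY)_+$, $J=(mY)^{1/2}(mY+A)^{-1/2}$ and $X_x=J\rho_x^{1/2}$. Then $J$ is a contraction, $\|X_x\|_2\le1$ and $X_xX_x^*\le mY$. Moreover,
$$
1-\re\trace J\rho_x\le\re\trace(\id-J)(mY+A)\le\trace A\le\trace P_{x,m}\rho_x,
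$$
where the middle inequality uses $(mY+A)^{1/2}\ge(mY)^{1/2}$. Thus $\E\re\langle\rho_x^{1/2},X_x\rangle\ge\mu(m)$. Define
$$
Y'=Y+\E X_xX_x^*,\qquad M_x=Y'^{-1/2}X_x,\qquad E=\E V_jM_j^*.
$$
Then $\|M_x\|^2\le m$ and $\E M_xM_x^*\le\id$. Also
$$
|\E\langle V_j,X_j\rangle|=|\langle E,Y'^{1/2}\rangle|\le\sqrt2\,\|E\|_2.
$$
Now write $\rho_x^{1/2}=V_j+(V_{x,\tau}-V_j)+P_j\rho_x^{1/2}$. By (\ref{eq:step1}) we have $\E\|P_jX_j\|_2^2\le mn^{-1/2}\lesssim\varepsilon$, and so
\begin{equation}\label{eq:step2}
\mu(m)\lesssim\|E\|_2+\sqrt\varepsilon.
\end{equation}

\textit{Step 3: the distance constraint.}
Let $k$ be an independent copy of $j$, and put $Z=m^{-1/2}M_k^*M_j$. Then $\|Z\|\le\sqrt m$, and the average of $ZZ^*$ over $j$ is at most $\id$. We test $\|G_j-G_k\|\le1$ on $v=V_j+V_kZ$ and $w=T_j-T_kZ$:
\begin{align*}
0&\le\|v\|_2^2+\|w\|_2^2-2\re\langle w,(G_j-G_k)v\rangle\\
&=Q_j(T_j,V_j)+Q_k(T_kZ,V_kZ)+2\re\big(\langle T_j,G_kV_j\rangle+a+b\big),
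\end{align*}
where
\begin{align*}
a&=\langle V_j,V_kZ\rangle-\langle G_jT_j,V_kZ\rangle-\langle G_kT_k,V_jZ^*\rangle,\\
b&=-\langle T_j,T_kZ\rangle+\langle T_j,G_kV_kZ\rangle+\langle T_kZ,G_jV_j\rangle+\langle T_kZ,G_jV_kZ\rangle.
\end{align*}
We take expectations term by term.

We have $Q_k(T_kZ,V_kZ)=\trace Z^*D_kZ$, where $D_k\ge0$ does not depend on $j$ and has trace $Q_k(T_k,V_k)$. Both $Q$-terms therefore have mean $\lesssim\varepsilon$. The term $\langle T_j,G_kV_j\rangle$ has mean zero.

For $b$, use $T_j=P_jT_j$ and $T_k=P_kT_k$. The first three terms are bounded by $\sqrt m$ times $\|P_jT_k\|_2$, $\|P_jG_kV_k\|_2$ and $\|P_kG_jV_j\|_2$, respectively. By independence and (\ref{eq:step1}), each of these norms has mean at most $2n^{-1/4}$. The fourth term is at most
$$
m\|P_kG_jV_k\|_2\le mn^{1/8}\|P_kG_jY^{1/2}\|_2,
$$
which has mean at most $mn^{-1/8}$. Thus $\E|b|\lesssim\lambda^2n^{-1/8}\lesssim\varepsilon$.

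For $a$, the average of $V_kZ$ over $k$ is $m^{-1/2}EM_j$. Hence the first term has mean $m^{-1/2}\|E\|_2^2$. Replacing $V_j$ by $G_jT_j$ in that term changes its mean by at most
$$
m^{-1/2}\big(\E\|G_jT_j-V_j\|_2^2\big)^{1/2}\big(\E\|EM_j\|_2^2\big)^{1/2}\lesssim m^{-1/2}\sqrt\varepsilon\,\|E\|_2.
$$
The third term of $a$ is the second with $j$ and $k$ exchanged. So $\E\re a$ equals $-m^{-1/2}\|E\|_2^2$, up to an error of the size just displayed.

Altogether $\|E\|_2^2\lesssim\varepsilon\sqrt m+\sqrt\varepsilon\,\|E\|_2$, and therefore $\|E\|_2^2\lesssim\varepsilon\sqrt m$. The lemma now follows from (\ref{eq:step2}).
\qed

\textit{Proof of the second assertion of Theorem \ref{th:uniform}.}
The lower bound is Theorem \ref{th:lowerone}. For the upper bound let $m_0=\max\{1,\varepsilon^{-2}\}$, so that $m_0\le\lambda^2\le n^{1/8}$. For $\tau\le1$ we have $F(\tau)\le2\sqrt\tau$. For $1<\tau\le m_0$, Lemma \ref{lem:key} gives $F(\tau)\lesssim(\tau/m_0)^{1/8}$. The range $\tau\le m_0$ thus contributes at most an absolute constant to (\ref{eq:F}). The remaining range contributes at most
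$$
\log(n/m_0)-\Gamma\le\lambda-2\log\lambda+2\log(1+\Gamma)-\Gamma.
$$
Since $2\log(1+\Gamma)-\Gamma$ is bounded above, the proof is complete.
\qed

\textbf{Remark.}
The inequality $\Lambda^*(\bp)\le H(\bp)$ is now known for two states \cite{stott}, for all uniform distributions, and whenever $\max_xp_x\le1/4$. We expect it to hold for every $\bp$, but our argument does not reach the remaining cases. Theorem \ref{th:main} has no such restriction, but we have not determined its best constants.

\end{document}
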